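\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bcr}{\beta_{cr}}
\newcommand{\Lp}{L_p^{sup}}
\DeclareMathOperator{\esssup}{ess\,sup}
\DeclareMathOperator{\Prob}{Prob}

\title{A SHORT DERIVATION OF THE LYAPUNOV EXPONENTS OF THE ONE-DIMENSIONAL
PARABOLIC ANDERSON MODEL WITH DRIFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Drewitz's formulae for the quenched Lyapunov exponent
and for the annealed Lyapunov exponents of every order $p\in(0,\infty)$ in the
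parabolic Anderson model with drift on $\Z$. Two deterministic inequalities
compare the solution with first-passage weights of a random walk. One of them
gives all the upper bounds. The other gives the lower bounds, through a renewal
argument in the quenched case and through Harris' inequality in the annealed
case. No large deviation principle for the walk is needed, and maximal drift
needs no separate treatment. The quenched formula is obtained for every ergodic
potential that is bounded from above.
\end{abstract}

\section{Model and notation}\label{sec:model}

Fix a diffusion constant $\kappa>0$ and a drift $h\in(0,1]$, and put
\[
a:=\kappa\,\frac{1+h}{2},\qquad c:=\kappa\,\frac{1-h}{2},\qquad
\rho:=\frac ca\in[0,1).
\]
The parabolic Anderson model with drift is the equation
\begin{equation}\label{eq:PAM}
\frac{\partial u}{\partial t}(t,x)
=a\,u(t,x+1)+c\,u(t,x-1)+(\xi(x)-\kappa)\,u(t,x),\qquad u(0,\cdot)\equiv1,
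\end{equation}
for $t\ge0$ and $x\in\Z$. The potential $\xi=(\xi(x))_{x\in\Z}$ is a real random
sequence with law $\Prob$ and expectation $\langle\cdot\rangle$. Throughout, it
is stationary and ergodic under the shift $(\theta\xi)(x)=\xi(x+1)$, it is not
a.s.\ constant, and it is normalised by
\begin{equation}\label{eq:esssup}
\esssup\xi(0)=0.
\end{equation}
For $p\in(0,\infty)$ we write $\|f\|_p:=\langle|f|^p\rangle^{1/p}$.

Let $Y$ be the random walk on $\Z$ that steps to the left at rate $a$ and to the
right at rate $c$. Its law and expectation when started at $x$ are $\P_x$ and
$\E_x$, and $T_y$ is its hitting time of $y$. If $y<x$, then $T_y$ is
$\P_x$-a.s.\ finite. Set
\[
A_t:=\int_0^t\xi(Y_s)\,ds,\qquad q_t(x,y):=\E_x\big[e^{A_t};\,Y_t=y\big].
\]
By $u$ we mean the bounded non-negative solution of \eqref{eq:PAM}. It is given
by the Feynman--Kac formula (see \cite{GM}), which after time reversal reads
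\begin{equation}\label{eq:FK}
u(t,x)=\sum_{n\in\Z}q_t(n,x).
\end{equation}

\section{Main results}\label{sec:results}

The quenched and the $p$-th annealed Lyapunov exponent are the limits
\[
\lambda_0:=\lim_{t\to\infty}\frac1t\log u(t,0)\quad\text{a.s.},\qquad
\lambda_p:=\lim_{t\to\infty}\frac1t\log\|u(t,0)\|_p ,
\]
whose existence is part of what has to be proved. Both are described in terms of
\[
\varphi_\beta(\zeta):=\log\E_1\exp\Big\{\int_0^{T_0}(\zeta(Y_s)+\beta)\,ds\Big\}
\in(-\infty,\infty],\qquad\beta\in\R .
\]
This function of the potential $\zeta$ depends on $\zeta(1),\zeta(2),\dots$ only.
Let
\[
L^+(\beta):=\langle\varphi_\beta(\xi)^+\rangle,\qquad
\bcr:=\sup\{\beta:L^+(\beta)<\infty\}.
\]
We have $\bcr>0$, because $\xi\le0$ and $\P_1(T_0>t)\le\P_1(Y_t\ge1)$ decays
exponentially. We have $\bcr<\infty$, because the paths whose first step is to
the left already make $\varphi_\beta(\xi)$ infinite when $\xi(1)+\beta\ge\kappa$.

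\subsection{Quenched regime}

For $\beta<\bcr$ put $L(\beta):=\langle\varphi_\beta(\xi)\rangle\in[-\infty,\infty)$.

\begin{thm}\label{thm:quenched}
The limit $\lambda_0$ exists a.s.\ and is deterministic. If
$\beta\mapsto L(-\beta)$ vanishes somewhere in $(-\bcr,0)$, then it does so at
exactly one point, and this point is $\lambda_0$. Otherwise $\lambda_0=-\bcr$.
\end{thm}

\begin{remark}
This is \cite[Theorem 2.3]{D}, where $\xi$ is assumed in addition to be either
bounded or i.i.d. We need neither assumption.
\end{remark}

\subsection{Annealed regime}

As in \cite{D}, the annealed results concern the case
\begin{equation}\label{eq:iid}
\Prob=\eta^{\Z}\quad\text{for a probability measure $\eta$ on $[b,0]$, where }
b\in(-\infty,0).
\end{equation}
Give $\Sigma_b^+:=[b,0]^{\N_0}$ the product topology, and let $\mathcal M_1^s$ be
the set of shift-invariant probability measures on it. For
$\nu\in\mathcal M_1^s$, let $\nu_i^*$ be the law of $(\zeta(x))_{x\le i}$ under
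the two-sided stationary extension of $\nu$. With $H$ denoting relative entropy,
$\mathcal I(\nu):=H(\nu_1^*\,|\,\nu_0^*\otimes\eta)$ is the specific relative
entropy of $\nu$. Define
\[
\Lp(\beta):=\sup_{\nu\in\mathcal M_1^s}
\Big(\int\varphi_\beta\,d\nu-\frac{\mathcal I(\nu)}p\Big).
\]
Our main purpose is to reprove the following result, which is
\cite[Theorem 2.6]{D}.

\begin{thm}\label{thm:annealed}
Under \eqref{eq:iid}, the limit $\lambda_p$ exists for every $p\in(0,\infty)$. If
$\beta\mapsto\Lp(-\beta)$ vanishes somewhere in $(-\bcr,0)$, then it does so at
exactly one point, and this point is $\lambda_p$. Otherwise $\lambda_p=-\bcr$.
\end{thm}

We also record three consequences. Part (a), and part (b) for large $p$, are
results of \cite{D}. In the March 2008 version of that paper, part (c) is proved
for integer $p$ and conjectured for all $p$.

\begin{corollary}\label{cor:further}
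Assume \eqref{eq:iid}.
\begin{enumerate}
\item[(a)] $\lambda_p\to\lambda_0$ as $p\downarrow0$.
\item[(b)] For all large $p$ we have $\lambda_p>\lambda_0$. Whenever this
inequality holds, $u$ is $p$-intermittent, that is, $\lambda_{p'}>\lambda_p$ for
all $p'>p$.
\item[(c)] If $h=1$, then $\bcr=\kappa$, and the function in
Theorem~\ref{thm:annealed} is
\[
\Lp(\beta)=\frac1p\log\Big\langle\Big(\frac{\kappa}{\kappa-\beta-\xi(0)}\Big)^p
\Big\rangle,\qquad\beta<\kappa,\quad p\in(0,\infty).
\]
\end{enumerate}
\end{corollary}

\subsection{Related work}

Growth rates for a discrete-time analogue of \eqref{eq:PAM} were found by Greven
and den Hollander \cite{GH}. The functional $\varphi_\beta$ comes from the study
of fronts in random media, see \cite[Chapter VII]{Fr}.

Drewitz \cite{D} computes the contribution to \eqref{eq:FK} of each speed $n/t$
and then optimises over the speed. His quenched proof rests on a large deviation
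principle for hitting times, obtained from the G\"artner--Ellis theorem and
epi-convergence. His annealed lower bound uses a change of measure, a
concentration estimate that is uniform over a set of environments, and a minimax
theorem. The case $h=1$ is treated separately. None of these steps occurs below,
since we never determine the speed. For the same reason we do not recover his
corollary on the optimal speed. We do keep several devices from \cite{D}: time
reversal, reversibility for the negative sites, supermultiplicativity of
$q_t(x,x)$, truncation of passage times, Varadhan's lemma for the potential, and
the test measure in the proof of Corollary~\ref{cor:further}(b).

For quenched limits, the shortest earlier argument known to us is the corrector
method of Yilmaz and Zeitouni \cite{YZ} for discrete-time walks, and of Kosygina,
Yilmaz and Zeitouni \cite{KYZ} for Brownian motion. They consider bounded
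potentials with arbitrarily long, nearly extremal stretches, and they do not
treat moments. Our upper bound is close to theirs. The function $\log g$ in
Lemma~\ref{lem:upper} is a cocycle of the kind they construct, and the summation
over $n$ parallels \cite[Lemma 2.5]{KYZ}. Their lower bound needs a sublinear
corrector, a martingale and tail estimates for the position. We use instead the
fact that an unbounded increasing sequence with steps at most $M$ cannot jump
over an interval of length $M$.

Supermultiplicativity from positive correlations is a standard tool for first
moments, see \cite{Sz,Fl}. Supermultiplicativity of pointwise moments of real
order $p\ge1$ is used in \cite{BCCK} for a different Anderson model. Our annealed
lower bound applies this idea to $\|q_t(n,1)\|_p$, and exploits that the
resulting estimate is uniform in both $t$ and $n$. For an analogue of
\eqref{eq:pressure} below with $p=1$, see \cite{W}.

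\subsection{Outline}

Section~\ref{sec:aux} proves the two deterministic inequalities.
Theorem~\ref{thm:quenched} is deduced in section~\ref{sec:quenched}.
Theorem~\ref{thm:annealed} is deduced in sections~\ref{sec:auxann}
and~\ref{sec:annealed}, which do not depend on section~\ref{sec:quenched}.
Section~\ref{sec:further} proves Corollary~\ref{cor:further}. No result of
\cite{D} is used.

\section{Auxiliary results}\label{sec:aux}

The Markov property and \eqref{eq:FK} give
\begin{equation}\label{eq:CK}
q_{s+t}(x,z)\ge q_s(x,y)\,q_t(y,z),\qquad u(s+t,z)\ge u(s,y)\,q_t(y,z).
\end{equation}
Since $\xi\le0$, the function $t\mapsto u(t,x)$ is non-increasing and at most $1$.

For $\beta\in\R$ and $x\in\Z$, define a measure on $[0,\infty)$ and its mass by
\[
\mu_x(dt):=\E_x\big[e^{A_{T_{x-1}}+\beta T_{x-1}};\,T_{x-1}\in dt\big],\qquad
w_x:=\mu_x([0,\infty))=e^{\varphi_\beta(\theta^{x-1}\xi)} .
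\]
Put $W_n:=w_1\cdots w_n$ for $n\ge1$. We write $w_x(\beta)$ when the parameter
has to be shown. By the strong Markov property at $T_{n-1},\dots,T_1$,
\begin{equation}\label{eq:conv}
\E_n\big[e^{A_{T_0}+\beta T_0};\,T_0\in dt\big]=(\mu_1*\dots*\mu_n)(dt),
\end{equation}
and this measure has mass $W_n$. If $\beta<\bcr$, then a.s.\ all the $w_x$ are
finite. Keeping only the first holding time in $A_{T_{x-1}}$, we also get
\begin{equation}\label{eq:w0}
w_x(0)\le\frac{\kappa}{\kappa-\xi(x)} .
\end{equation}

The next two lemmas hold for each fixed realisation of the potential.

\begin{lem}\label{lem:upper}
If $w_x(\beta)<\infty$ for all $x\in\Z$, then for all $t\ge0$ and $x\in\Z$,
\[
q_t(x,x)\le e^{-\beta t}\qquad\text{and}\qquad
u(t,0)\le e^{-\beta t}\Big(\frac1{1-\sqrt\rho}+\sum_{n\ge1}W_n\Big).
\]
\end{lem}

\begin{proof}
Define $g:\Z\to(0,\infty)$ by $g(0)=1$ and $g(x)=w_x\,g(x-1)$, so that
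$g(n)=W_n$ for $n\ge1$. For $m<\min(x,y)$, the Markov property at time $t$ gives
\[
\frac{g(x)}{g(m)}=\E_x\,e^{A_{T_m}+\beta T_m}
\ge\E_x\big[e^{A_t+\beta t};\,Y_t=y,\ T_m>t\big]\,\frac{g(y)}{g(m)} .
\]
Cancelling $g(m)$ and letting $m\to-\infty$, we find
\[
q_t(x,y)\le e^{-\beta t}\,g(x)/g(y).
\]
This proves the first claim and bounds the terms $q_t(n,0)$, $n\ge0$, of
$u(t,0)$. A path from $-n$ to $0$ makes $n$ more steps to the right than to the
left. Reversing it shows that $q_t(-n,0)=\rho^nq_t(0,-n)$ for $n\ge1$. Hence
\[
q_t(-n,0)^2=\rho^n\,q_t(-n,0)\,q_t(0,-n)\le\rho^ne^{-2\beta t}.
\]
Taking square roots and summing in \eqref{eq:FK} gives the second claim.
\end{proof}

\begin{lem}\label{lem:lower}
For all $\beta\in\R$ and $n\ge1$ we have the inequality of measures
\begin{equation}\label{eq:density}
(\mu_1*\dots*\mu_n)(dt)\le a\,e^{\beta t}q_t(n,1)\,dt .
\end{equation}
In particular, if $\gamma>\beta$ and $q_t(x,x)\le e^{-\gamma t}$ for all $t$, then
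$w_x(\beta)\le a/(\gamma-\beta)$.
\end{lem}

\begin{proof}
The walk started at $n$ first reaches $0$ by a step from $1$, and such steps
occur at rate $a$. So the left-hand side of \eqref{eq:conv} equals
\[
a\,e^{\beta t}\,\E_n\big[e^{A_t};\,Y_t=1,\ T_0>t\big]\,dt .
\]
Dropping the condition $T_0>t$ gives \eqref{eq:density}. For the last claim,
integrate \eqref{eq:density} with $n=1$ and the potential $\theta^{x-1}\xi$.
\end{proof}

The case distinction in both theorems comes from the following fact about convex
functions.

\begin{lem}\label{lem:convex}
Let $F:(-\infty,\bcr)\to[-\infty,\infty)$ be convex with $F(0)<0$. Then $F$ is
either finite everywhere or identically $-\infty$, and it has at most one zero in
$(0,\bcr)$. Let $z(F)$ be this zero if there is one, and $z(F):=\bcr$ otherwise.
Then $F<0$ on $[0,z(F))$ and $F>0$ on $(z(F),\bcr)$.
\end{lem}

\begin{proof}
If $F(\beta)=-\infty$, then $F\equiv-\infty$, because any other point of the
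domain lies strictly between $\beta$ and a third point. The claims are then
trivial. Otherwise $F$ is finite and continuous. If it has no zero in $(0,\bcr)$,
it stays negative there. If $z$ is such a zero, then $F$ lies below the line
through $(0,F(0))$ and $(z,0)$ on $[0,z]$, and above it on $[z,\bcr)$. This line
has positive slope.
\end{proof}

By H\"older's inequality, $\varphi_\beta(\zeta)$ is convex in $\beta$. Hence $L$
is convex. Also $L(0)<0$, by \eqref{eq:w0} and because $\xi$ is not constant. So
we may define $\beta_0:=z(L)$.

\section{Proof for the quenched regime}\label{sec:quenched}

\begin{proof}[Proof of Theorem~\ref{thm:quenched}]
We have to show that $t^{-1}\log u(t,0)\to-\beta_0$ a.s.

$(i)$ \emph{Upper bound.} Let $0\le\beta<\beta_0$. By Birkhoff's theorem,
$n^{-1}\log W_n\to L(\beta)<0$ a.s., so $\sum_nW_n<\infty$. Applying
Lemma~\ref{lem:upper} and letting $\beta\uparrow\beta_0$ along a sequence, we get
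$\limsup_t t^{-1}\log u(t,0)\le-\beta_0$ a.s.

By stationarity, it remains to prove that
$\ell:=\liminf_t t^{-1}\log u(t,1)\ge-\beta_0$ a.s.

$(ii)$ \emph{Lower bound if $\beta_0=\bcr$.} For $x,k\ge1$ and $t>0$,
\eqref{eq:CK} gives $u(kt+1,1)\ge q_t(x,x)^k\,q_1(x,1)$, and $q_1(x,1)>0$. Since
$u$ is monotone in time, letting $k\to\infty$ yields
\[
q_t(x,x)\le e^{\ell t}\qquad\text{for all }x\ge1,\ t>0 .
\]
Let $\bcr<\beta<\gamma$. On the event $\{\ell\le-\gamma\}$, Lemma~\ref{lem:lower}
gives $w_x(\beta)\le a/(\gamma-\beta)$ for all $x\ge1$. But by Birkhoff's
theorem, $n^{-1}\sum_{x=1}^n\log^+w_x(\beta)\to L^+(\beta)=\infty$ a.s. So this
event is null for every $\gamma>\bcr$, and $\ell\ge-\bcr$ a.s.

$(iii)$ \emph{Lower bound if $\beta_0<\bcr$.} Fix $\beta\in(\beta_0,\bcr)$, so
that $L(\beta)>0$. We first truncate the passage times. For $M\ge1$, the paths
whose first step goes to the left before time $1$ give
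\[
\mu_1([0,M])\ge\int_0^1a\,e^{-(\kappa-\xi(1))s}\,ds
\ge\frac{a(1-e^{-\kappa})}{\kappa-\xi(1)} .
\]
The logarithm of the right-hand side is integrable, by \eqref{eq:w0} and because
$L(0)>-\infty$ (Lemma~\ref{lem:convex}). By monotone convergence we can therefore
fix $M$ with $\langle\log\mu_1([0,M])\rangle>0$. Birkhoff's theorem then shows
that a.s.
\[
\delta:=\inf_{n\ge1}\prod_{x=1}^n\mu_x([0,M])>0 .
\]

Fix a realisation of $\xi$ with $\delta>0$. On an auxiliary space with
probability $Q$, take independent variables $\tau_1,\tau_2,\dots$, where the law
of $\tau_x$ is the normalised restriction of $\mu_x$ to $[0,M]$. Let
$S_n:=\tau_1+\dots+\tau_n$. For every interval $J\subset[0,\infty)$ we have
$\delta\,Q(S_n\in J)\le(\mu_1*\dots*\mu_n)(J)$. Summing over $n$ and using
\eqref{eq:density} and \eqref{eq:FK}, we obtain
\begin{equation}\label{eq:renewal}
\delta\sum_{n\ge1}Q(S_n\in J)\le a\int_Je^{\beta s}u(s,1)\,ds .
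\end{equation}
The right-hand side is finite for bounded $J$, so $S_n\to\infty$ $Q$-a.s. As its
steps are at most $M$, the sequence $(S_n)$ visits $J=(t,t+M]$ for every $t\ge0$.
For this $J$ the sum in \eqref{eq:renewal} is thus at least $1$, and
\[
\delta\le aM\,e^{\beta(t+M)}\,u(t,1)\qquad\text{for all }t\ge0 .
\]
Hence $\ell\ge-\beta$ a.s. Let $\beta\downarrow\beta_0$ along a sequence.
\end{proof}

\section{Auxiliary results for the annealed regime}\label{sec:auxann}

From now on we assume \eqref{eq:iid}. We use two classical facts about i.i.d.\
sequences. Neither of them involves the walk.

\medskip\noindent
\emph{Harris' inequality} (\cite{H}, \cite[Theorem 2.1]{EPW}). If $f$ and $g$ are
bounded measurable functions of $\xi$ that are non-decreasing in the
coordinatewise order, then $\langle fg\rangle\ge\langle f\rangle\langle g\rangle$.
(One passes from finitely to countably many coordinates by martingale
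convergence.) If moreover $f,g\ge0$, we may apply this to $f^p$ and $g^p$ and get
\begin{equation}\label{eq:Harris}
\|fg\|_p\ge\|f\|_p\,\|g\|_p\qquad\text{for all }p\in(0,\infty).
\end{equation}

\noindent
\emph{The variational principle.} For every continuous $\psi:\Sigma_b^+\to\R$,
\begin{equation}\label{eq:VP}
\lim_{n\to\infty}\frac1n\log\Big\langle\exp\sum_{k=0}^{n-1}\psi(\theta^k\xi)\Big\rangle
=\sup_{\nu\in\mathcal M_1^s}\Big(\int\psi\,d\nu-\mathcal I(\nu)\Big).
\end{equation}
This is Varadhan's lemma \cite[Theorem 4.3.1]{DZ} for the empirical process of an
i.i.d.\ sequence \cite[Corollaries 6.5.15 and 6.5.17]{DZ}. Its only role here is
to rewrite the definition of $\Lp$ in the form \eqref{eq:pressure}.

\begin{lem}\label{lem:pressure}
For $\beta<\bcr$, the function $\varphi_\beta$ is finite and continuous on
$\Sigma_b^+$, and for every $p\in(0,\infty)$,
\begin{equation}\label{eq:pressure}
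\Lp(\beta)=\lim_{n\to\infty}\frac1n\log\|W_n\|_p .
\end{equation}
The function $\Lp$ is finite and convex on $(-\infty,\bcr)$, and $\Lp(0)<0$.
\end{lem}

\begin{proof}
Pick $\gamma\in(\beta,\bcr)$. By Lemma~\ref{lem:upper}, a.s.\
$q_t(1,1)\le e^{-\gamma t}$ for all $t$. By Lemma~\ref{lem:lower}, the set
\[
\{\zeta\in\Sigma_b^+:e^{\varphi_\beta(\zeta)}\le a/(\gamma-\beta)\}
\]
therefore has full $\eta^{\N_0}$-measure. It is closed by Fatou's lemma. So it
contains the support of $\eta^{\N_0}$, and by \eqref{eq:esssup} it contains
$\zeta\equiv0$. This means that $\E_1e^{\beta T_0}<\infty$. Since $Y$ visits
finitely many sites before $T_0$, dominated convergence now shows that
$\varphi_\beta$ is finite and continuous.

Formula \eqref{eq:pressure} is \eqref{eq:VP} with $\psi=p\varphi_\beta$. The limit
is finite because $\varphi_\beta$ is bounded on the compact space $\Sigma_b^+$.
As a supremum of convex functions, $\Lp$ is convex. Finally, \eqref{eq:pressure},
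\eqref{eq:w0} and independence give
$\Lp(0)\le\log\|\kappa/(\kappa-\xi(0))\|_p<0$.
\end{proof}

Thus Lemma~\ref{lem:convex} applies, and we may define $\beta_p:=z(\Lp)$.

\section{Proof for the annealed regime}\label{sec:annealed}

\begin{proof}[Proof of Theorem~\ref{thm:annealed}]
We have to show that $t^{-1}\log\|u(t,0)\|_p\to-\beta_p$. With $r:=\min(p,1)$,
non-negative random variables $f_k$ satisfy
\begin{equation}\label{eq:triangle}
\Big\|\sum_kf_k\Big\|_p^r\le\sum_k\|f_k\|_p^r .
\end{equation}

$(i)$ \emph{Upper bound.} Let $0\le\beta<\beta_p$. Then $\Lp(\beta)<0$, so
$\|W_n\|_p$ decays exponentially by \eqref{eq:pressure}, and
$\|\sum_nW_n\|_p<\infty$ by \eqref{eq:triangle}. Lemma~\ref{lem:upper} gives
$\|u(t,0)\|_p\le Ce^{-\beta t}$ with $C$ independent of $t$. Hence
$\limsup_t t^{-1}\log\|u(t,0)\|_p\le-\beta_p$.

$(ii)$ \emph{Lower bound.} Let $\ell:=\liminf_t t^{-1}\log\|u(t,0)\|_p$. Both
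$u(s,n)$ and $q_t(n,1)$ are non-decreasing functions of $\xi$ with values in
$[0,1]$, and $\|u(s,n)\|_p$ does not depend on $n$. So \eqref{eq:CK} and
\eqref{eq:Harris} give
\[
\|u(s+t,0)\|_p=\|u(s+t,1)\|_p\ge\|u(s,n)\,q_t(n,1)\|_p
\ge\|u(s,0)\|_p\,\|q_t(n,1)\|_p .
\]
By iteration, $\|u(kt,0)\|_p\ge\|q_t(n,1)\|_p^k$ for all $k\ge1$. Since $u$ is
monotone in time, letting $k\to\infty$ yields
\begin{equation}\label{eq:uniform}
\|q_t(n,1)\|_p\le e^{\ell t}\qquad\text{for all }n\ge1,\ t>0 .
\end{equation}
In particular $\ell$ is finite.

Suppose that $\ell<-\beta_p$, and choose $\beta\in(\beta_p,-\ell)$ with
$\beta\ne\bcr$. For $t\in[k-1,k]$, making the walk rest at $1$ during $[t,k]$
shows that $q_k(n,1)\ge e^{b-\kappa}q_t(n,1)$. Integrating \eqref{eq:density} and
using $\beta>0$, we obtain
\[
W_n\le a\int_0^\infty e^{\beta t}q_t(n,1)\,dt
\le a\,e^{\kappa-b}\sum_{k\ge1}e^{\beta k}q_k(n,1).
\]
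By \eqref{eq:triangle} and \eqref{eq:uniform},
\[
\sup_{n\ge1}\|W_n\|_p^r\le\big(a\,e^{\kappa-b}\big)^r
\sum_{k\ge1}e^{r(\beta+\ell)k}<\infty .
\]
If $\beta<\bcr$, then \eqref{eq:pressure} gives $\Lp(\beta)\le0$, which is
impossible because $\beta>\beta_p$. If $\beta>\bcr$, then
$L^+(\beta)\le\langle W_1^p\rangle/p<\infty$, which is impossible by the
definition of $\bcr$. Hence $\ell\ge-\beta_p$.
\end{proof}

\section{Further results}\label{sec:further}

\begin{proof}[Proof of Corollary~\ref{cor:further}]
Recall that $\lambda_p=-\beta_p$ for all $p\ge0$.

$(a)$ The choice $\nu=\eta^{\N_0}$ shows that $\Lp\ge L$, so $\beta_p\le\beta_0$.
Conversely, let $0\le\beta<\beta_0$, so that $\langle\varphi_\beta(\xi)\rangle<0$.
As $\varphi_\beta$ is uniformly continuous, there are $m\ge1$ and a bounded
measurable $\psi\ge\varphi_\beta$ that depends on the first $m$ coordinates only
and satisfies $\langle\psi(\xi)\rangle<0$. Split
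$\sum_{k=0}^{nm-1}\psi(\theta^k\xi)$ according to $k$ modulo $m$ into $m$ sums of
$n$ i.i.d.\ terms. H\"older's inequality then gives
$\langle W_{nm}^p\rangle\le\langle e^{pm\psi(\xi)}\rangle^n$. By
\eqref{eq:pressure},
\[
\Lp(\beta)\le\frac1{pm}\log\big\langle e^{pm\psi(\xi)}\big\rangle
\longrightarrow\langle\psi(\xi)\rangle<0\qquad\text{as }p\downarrow0 .
\]
Thus $\beta_p\ge\beta$ for all small $p$.

$(b)$ Fix $\beta\in(0,\beta_0)$, and let $\nu$ be the product measure whose
marginal is $\eta$ conditioned on $[-\beta/2,0]$. Then
$\mathcal I(\nu)=-\log\eta([-\beta/2,0])<\infty$ and
$\int\varphi_\beta\,d\nu\ge\log\E_1e^{\beta T_0/2}>0$. For large $p$ we therefore
have $\Lp(\beta)>0$, so $\beta_p\le\beta<\beta_0$.

By H\"older's inequality, $s\mapsto\lambda_{1/s}$ is convex and non-increasing on
$(0,\infty)$. If $\lambda_{p'}=\lambda_p$ for some $p'>p$, this function is
constant on $[1/p',\infty)$, and (a) gives $\lambda_p=\lambda_0$.

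$(c)$ For $h=1$ the walk only steps to the left. Hence
$w_x=\kappa/(\kappa-\beta-\xi(x))$ if the denominator is positive, and
$w_x=\infty$ otherwise. By \eqref{eq:esssup}, $\bcr=\kappa$. The $w_x$ are
i.i.d., so $\|W_n\|_p=\|w_1\|_p^n$, and \eqref{eq:pressure} gives the formula.
\end{proof}

\begin{thebibliography}{BCCK26}

\bibitem[BCCK26]{BCCK}
F.~Baudoin, H.~Chen, L.~Chen and S.~Kj{\ae}rsgaard.
Intermittency for the parabolic Anderson model on spaces with sub-Gaussian heat
kernel estimates. arXiv:2610.20421, 2026.

\bibitem[DZ98]{DZ}
A.~Dembo and O.~Zeitouni.
\emph{Large Deviations Techniques and Applications}. Second edition, Springer,
1998.

\bibitem[Dre08]{D}
A.~Drewitz.
Lyapunov exponents for the one-dimensional parabolic Anderson model with drift.
\emph{Electron. J. Probab.} 13 (2008), 2283--2336. Statement numbers refer to the
version arXiv:0803.1480 of March 2008.

\bibitem[EPW67]{EPW}
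J.~D. Esary, F.~Proschan and D.~W. Walkup.
Association of random variables, with applications.
\emph{Ann. Math. Statist.} 38 (1967), 1466--1474.

\bibitem[Flu07]{Fl}
M.~Flury.
Large deviations and phase transition for random walks in random nonnegative
potentials. \emph{Stochastic Process. Appl.} 117 (2007), 596--612.

\bibitem[Fre85]{Fr}
M.~Freidlin.
\emph{Functional Integration and Partial Differential Equations}. Princeton
University Press, 1985.

\bibitem[GM90]{GM}
J.~G\"artner and S.~A. Molchanov.
Parabolic problems for the Anderson model. I. Intermittency and related topics.
\emph{Comm. Math. Phys.} 132 (1990), 613--655.

\bibitem[GdH92]{GH}
A.~Greven and F.~den Hollander.
Branching random walk in random environment: phase transitions for local and
global growth rates. \emph{Probab. Theory Related Fields} 91 (1992), 195--249.

\bibitem[Har60]{H}
T.~E. Harris.
A lower bound for the critical probability in a certain percolation process.
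\emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem[KYZ17]{KYZ}
E.~Kosygina, A.~Yilmaz and O.~Zeitouni.
Homogenization of a class of one-dimensional nonconvex viscous Hamilton--Jacobi
equations with random potential. arXiv:1710.03087, 2017.

\bibitem[Szn98]{Sz}
A.-S. Sznitman.
\emph{Brownian Motion, Obstacles and Random Media}. Springer, 1998.

\bibitem[Wie16]{W}
G.~M. Wiegel.
The relation between quenched and annealed Lyapunov exponents in random potential
on trees. arXiv:1612.03043, 2016.

\bibitem[YZ17]{YZ}
A.~Yilmaz and O.~Zeitouni.
Nonconvex homogenization for one-dimensional controlled random walks in random
potential. arXiv:1705.07613, 2017.

\end{thebibliography}
\end{document}
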